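\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{definition}{Definition}
\newtheorem*{convention}{Convention}
\newtheorem*{remark}{Remark}
\newcommand{\A}{\mathfrak A}
\newcommand{\SA}{\mathrm S\mathfrak A}
\newcommand{\BA}{\mathrm B\mathfrak A}
\newcommand{\BSA}{\mathrm{BS}\mathfrak A}
\newcommand{\TA}{\mathrm T\mathfrak A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\len}{len}

\title{Automatic Structures on Relatively Hyperbolic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

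\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finitely generated relatively hyperbolic group, with arbitrary peripheral subgroups. Up to equivalence, the biautomatic structures on $G$ correspond bijectively to tuples of biautomatic structures on the peripheral subgroups. The automatic structures form a dense subset of the product over all conjugates of these subgroups, and we describe this subset by finite labelled graphs. The same holds for asynchronous structures that are \emph{tame}; these include all structures with subexponential length function. This contains the classification theorems of Neumann and Shapiro for graphs of groups with finite edge groups and for geometrically finite groups, and proves their conjecture on quasigeodesic structures. Tameness cannot be omitted, even in the biautomatic statement: the group of a closed fibred hyperbolic $3$-manifold has an asynchronously biautomatic structure in which the fibre is rational.
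\end{abstract}

\section{Introduction}

Two automatic structures on a group $G$ are \emph{equivalent} if the paths they assign to each element stay uniformly close after reparametrization. Following \cite{NS1}, we write $\A(G)$ for the set of classes of asynchronous automatic structures. Its subsets $\SA(G)$, $\BA(G)$ and $\BSA(G)$ consist of the classes that contain an automatic, an asynchronously biautomatic, and a biautomatic structure.

Suppose that $G$ is the fundamental group of a finite graph of groups with finite edge groups, and let $\cH$ be the set of conjugates of the vertex groups $G_V$. Neumann and Shapiro \cite{NS2} proved that restriction embeds $\A(G)$ densely in $\prod_{H\in\cH}\A(H)$ and identifies $\BA(G)$ with $\prod_V\BA(G_V)$, and likewise in the synchronous case. In \cite{NS3} they proved the synchronous statements for geometrically finite groups of isometries of $\mathbb H^n$, with the maximal parabolic subgroups, which are virtually abelian, in place of the vertex groups.

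Both kinds of group are relatively hyperbolic. For general relatively hyperbolic groups the results known to us concern the existence of a structure. Rebbechi \cite{R} showed that $G$ is biautomatic if the peripheral subgroups have prefix-closed biautomatic structures, and records the asynchronous conclusion as already known. Antol\'in and Ciobanu \cite{AC} obtained geodesic structures from geodesic ones. Related combination theorems are in \cite{HHRS}.

Here we obtain the classification for every finitely generated group $G$ that is hyperbolic relative to a finite family $\cP$ of infinite subgroups. Let $\cH$ be the set of conjugates of members of $\cP$. We show that
\[
\SA(G)\longrightarrow\prod_{H\in\cH}\SA(H)
\]
is injective with dense image (Theorem \ref{main}), and that
\[
\BSA(G)\longrightarrow\prod_{P\in\cP}\BSA(P)
\]
is a bijection (Theorem \ref{bi}). Nothing further is assumed about the peripheral subgroups or their structures, and torsion is allowed. The image of the first map consists exactly of the points computed by certain finite automata, which we call \emph{$\cP$-graphs} (Theorem \ref{graphs}). It follows that $G$ is automatic, or biautomatic, if and only if each $P\in\cP$ is. We also compute $\BSA(G)$ for a class of graphs of groups with infinite edge groups (Corollary \ref{gog}).

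Call an asynchronous structure \emph{tame} if its paths pass uniformly near the vertices of the corresponding relative geodesics, and let $\TA(G)$ be the set of tame classes. The same theorems show that the maps
\[
\TA(G)\longrightarrow\prod_{H\in\cH}\A(H),\qquad
\TA(G)\cap\BA(G)\longrightarrow\prod_{P\in\cP}\BA(P)
\]
are respectively a dense embedding and a bijection. In the setting of \cite{NS2} every structure is tame, so all four statements quoted from that paper are special cases. In general the lengths of the words of an asynchronous structure grow at most exponentially, and we prove that subexponential growth implies tameness. Moreover, a tame class is synchronous as soon as its restrictions are. Consequently every quasigeodesic asynchronous structure on a geometrically finite group is equivalent to a synchronous one (Corollary \ref{qg}), as conjectured in \cite[\S\S1, 3]{NS3}.

One would like to remove the word ``tame''. For $\A(G)$ this is known to be impossible, because of fibred hyperbolic $3$-manifolds \cite[\S4]{NS1}. The usual normal form for a mapping torus is not asynchronously biautomatic in these examples, so one might still hope to remove it for $\BA(G)$. In the last section we show that this fails too. If $N$ and $G=N\rtimes\mathbb Z$ are infinite hyperbolic groups, then $G$ has an asynchronously biautomatic structure in which $N$ is rational (Theorem \ref{wild}). In fact $\BA(G)$ can be infinite for a hyperbolic group $G$. We do not classify the structures that are not tame, nor the pairs $(G,\cP)$ that admit them.

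\section{Background and definitions}

Fix a finite symmetric generating set $X$ of $G$, with word metric $d$, and put $|g|=d(1,g)$. Each letter $a$ of an alphabet has a value $\ov a\in G$, possibly $1$; we call $|\ov a|$ its \emph{size}. A word $w$ defines the path $w(0),w(1),\dots$ of values of its prefixes, constant after time $\len w$. Its left translate by $g$ is $g\cdot w$. Paths $u,v$ \emph{synchronously $k$-fellow travel} if $d(u(t),v(t))\le k$ for all $t$. They \emph{$k$-fellow travel}, written $u\approx_k v$, if this holds after each is composed with a nondecreasing surjection of $\mathbb N$. The relation $\approx_k$ is preserved by concatenation.

A \emph{structure} on $G$ is a regular language $L$ over a finite alphabet, mapping finite-to-one onto $G$, such that for some $k$ we have $w\approx_k w'$ whenever $w,w'\in L$ and $d(\ov w,\ov{w'})\le1$. It is \emph{asynchronously biautomatic} if $w\approx_k x\cdot w'$ whenever $|x|\le1$ and $d(\ov w,x\ov{w'})\le1$. Requiring synchronous fellow travelling gives \emph{automatic} (or \emph{synchronous}) and \emph{biautomatic} structures. Two structures are equivalent if their union is a structure. Every structure contains one that bijects to $G$. The \emph{length function} of $L$ is
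\[
\ell_L(n)=\max\{\len w: w\in L,\ |\ov w|\le n\}.
\]
We use the following standard facts \cite{ECHLPT,GS,NS1}.

\begin{itemize}
\item[(F1)] Every subword $v$ of an $L$-word becomes an $L$-word on adding a prefix and a suffix of bounded length; if $v$ is a prefix, the suffix suffices. Hence $\len v\le\ell_L(|\ov v|+c)$ for a constant $c$. Also, prefixes of $L$-words with values at most $r$ apart fellow travel with a constant depending only on $r$. Translates of $L$-paths that synchronously $k$-fellow travel have lengths differing by an amount bounded in terms of $k$. In particular $\ell_L$ is linearly bounded if $L$ is synchronous.

\item[(F2)] A set $S\subset G$ is \emph{$L$-rational} if $\{w\in L:\ov w\in S\}$ is regular. These sets depend only on $[L]$. They form a Boolean algebra which is closed under right translation and contains the image of every regular sublanguage of $L$.

\item[(F3)] A coset $gP$ of a subgroup $P$ is $L$-rational if and only if the $L$-paths ending in it stay in a bounded neighbourhood of it. In that case $P$ is finitely generated, and there is a unique $[M]\in\A(P)$ such that, for some $k$, we have $w\approx_k g\cdot m$ whenever $w\in L$, $m\in M$ and $\ov w=g\ov m$. (One moves each vertex of $w$ to a nearby point of $gP$.) This class is synchronous if $L$ is, and for $g=1$ it inherits either kind of biautomaticity. If $S$ is $L$-rational then $P\cap g^{-1}S$ is $M$-rational. The conjugate $g[M]g^{-1}$ is the \emph{restriction} of $[L]$ to the rational subgroup $gPg^{-1}$.
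\end{itemize}

\begin{convention}
Through Section 5, $G$ is hyperbolic relative to a finite family $\cP=\{P_i\}$ in the sense of \cite{O1}. Finite subgroups can be added to or removed from such a family, and we assume each $P_i$ is infinite. A \emph{coset} is a left coset of some $P_i$. The family is almost malnormal \cite[Proposition 2.36]{O1}, so $gP_i\mapsto gP_ig^{-1}$ is a bijection from the cosets to $\cH$.
\end{convention}

Let $\hat\Gamma$ be the Cayley graph for the infinite alphabet $\cB=X\sqcup\bigsqcup_i(P_i-\{1\})$, with metric $\hat d$. Until Section 6, \emph{geodesics are taken in $\hat\Gamma$, while nearness refers to $d$.} An edge from $g$ labelled by a letter of $P_i$ \emph{lies in} the coset $gP_i$, and the size of an edge is that of its label. A geodesic has at most one edge in each coset. Two paths are \emph{$k$-similar} if their initial points are within $k$ of each other and so are their terminal points. We need two results of Osin \cite[Theorems 3.26 and 3.23]{O1}.

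\begin{itemize}
\item[(O1)] There is $\nu$ such that each vertex on a side of a geodesic triangle is within $\nu$ of a vertex on another side.
\item[(O2)] For all $\lambda$ and $k$ there is $\eps$ with the following property. Take two $k$-similar $(\lambda,\lambda)$-quasigeodesics in $\hat\Gamma$, each with at most one edge in each coset. Then (a) each vertex of one is within $\eps$ of a vertex of the other; (b) if one has an edge of size greater than $\eps$ in a coset, the other has an edge in that coset; (c) their edges in a common coset are $\eps$-similar.
\end{itemize}

We write $\eps(k)$ for this constant when $\lambda=2$, taking it nondecreasing and at least $k+1$. By (a), only finitely many geodesics join two given points. For a coset $Y$, let $\pi_Y(x)$ be the set of points of $Y$ that are $\hat d$-closest to $x$.

\begin{lemma}\label{entry}
If a geodesic from $x$ has an edge in $Y$, this edge starts in $\pi_Y(x)$, and so is edge number $\hat d(x,Y)+1$. The set $\pi_Y(x)$ has diameter at most $\eps(0)$. If $a\in\pi_Y(x)$, $y\in Y$ and $d(a,y)>\eps(0)$, then any geodesic from $x$ to $a$ extends by an edge in $Y$ to a geodesic to $y$, and every geodesic from $x$ to $y$ ends with an edge in $Y$.
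\end{lemma}

\begin{proof}
The first statement holds because $Y$ has $\hat d$-diameter $1$. Let $a,a'\in\pi_Y(x)$ be distinct. A geodesic from $x$ to $a$ followed by the edge in $Y$ to $a'$ satisfies the hypotheses of (O2), and a geodesic from $x$ to $a'$ has no edge in $Y$. So $d(a,a')\le\eps(0)$ by (b). In the last statement we therefore have $\hat d(x,y)=\hat d(x,Y)+1$, and (b) applies again.
\end{proof}

\begin{lemma}\label{short}
Let $\gamma,\gamma'$ be $k$-similar geodesics, and suppose that all edges of $\gamma$ have size at most $N$. Then their lengths differ by at most $2k$, and they synchronously fellow travel with a constant depending only on $k$ and $N$.
\end{lemma}

\begin{proof}
The first claim holds since $\hat d\le d$. A vertex $\gamma'(j)$ is within $\eps(k)$ of some vertex $\gamma(j')$, and $|j-j'|\le k+\eps(k)$. So $\gamma'(j)$ is within $\eps(k)+N(k+\eps(k))$ of $\gamma(j)$.
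\end{proof}

Automata with finitely many states that read relative geodesics appear in \cite{D}. We need the following form.

\begin{lemma}\label{geod}
The geodesic words in $\cB^*$ are accepted by a deterministic automaton $\cX_0$ with finitely many states in which, for each $i$, all but finitely many letters of $P_i$ have the same transitions.
\end{lemma}

\begin{proof}
Call a letter $p\in P_i$ \emph{long} if its size exceeds $\eps(\nu)$. By Lemma \ref{entry}, for long $p$ the word $up$ is geodesic if and only if $u$ is geodesic and $\ov u\in\pi_{\ov uP_i}(1)$. This does not depend on $p$, and the same goes for words $pv$.

Suppose that $p$ is long and that $up$ and $pv$ are geodesic. We claim that $upv$ is geodesic. Let $\gamma$ be a geodesic from $1$ to $z=\ov{upv}$, and put $Y=\ov uP_i$. By (O1), $\ov u$ is within $\nu$ of $\gamma$ or of the side labelled $v$. In the latter case an initial segment of $pv$ containing $p$ would be $\nu$-similar to a constant path, contrary to (O2)(b). So $\ov u$ is within $\nu$ of $\gamma$, and by symmetry so is $\ov up$. By (O2)(b), $\gamma$ has an edge in $Y$. Its length is thus at least $\hat d(1,Y)+1+\hat d(Y,z)=\len(upv)$, proving the claim.

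Hence one long letter of $P_i$ can be replaced by another without affecting whether a word is geodesic. It remains to see that the geodesic words over a finite subalphabet form a regular language. By Lemma \ref{short}, the shortest non-geodesic prefix of a non-geodesic word is synchronously fellow travelled, with a uniform constant, by a shorter word with the same value. The letters of that word have bounded size. A finite automaton can detect such a prefix by guessing the shorter word and storing the word difference.
\end{proof}

Put $\cG_i=\{g\in G: g\in\pi_{gP_i}(1)\}$. A geodesic word $u$ can be extended geodesically by some letter of $P_i$ exactly when $\ov u\in\cG_i$.

\section{Tame structures}

\begin{definition}
A structure $L$ on $G$ is \emph{tame} if there is $D$ such that each $w\in L$ passes within $D$ of every vertex of every geodesic from $1$ to $\ov w$. This depends only on $[L]$, and $\TA(G)$ denotes the set of tame classes.
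\end{definition}

For quasigeodesic languages the first part of the next result is familiar; compare \cite[\S8]{H}.

\begin{proposition}\label{tame}
{\bf1.} If $\frac1n\log\ell_L(n)\to0$, then $L$ is tame. In particular $\SA(G)\subset\TA(G)$.

{\bf2.} If $G$ is the fundamental group of a finite graph of groups with finite edge groups, and $\cP$ consists of the infinite vertex groups, then $\TA(G)=\A(G)$.
\end{proposition}

\begin{proof}
{\bf1.} Let $\kappa$ bound the sizes of the letters of $L$, and let $w\in L$. By repeated bisection using (O1), if $|s-s'|\le2^j$ then each vertex of a geodesic from $w(s)$ to $w(s')$ is within $j\nu+\eps(\kappa)$ of some $w(t)$ with $t$ between $s$ and $s'$.

Let $v$ be a vertex of a geodesic from $1$ to $\ov w$, and let $w(t_0)$ be a point of $w$ nearest to $v$. By (O1), $v$ is within $\nu$ of a geodesic from $w(t_0)$ to one end of $w$. The two cases are symmetric, so let this end be $\ov w$. Put $t_j=\min(t_0+2^j-1,\len w)$, and apply (O1) in turn to the triangles $w(t_j),w(t_{j+1}),\ov w$. We find $j$ with $t_j=t_0+2^j-1$ such that $v$ is within $(j+2)\nu$ of a geodesic from $w(t_j)$ to $w(t_{j+1})$. So $v$ is within $r_j=(2j+2)\nu+\eps(\kappa)$ of some $w(t)$ with $t_j\le t\le t_{j+1}$. By the choice of $t_0$ we have $d(w(t_0),w(t))\le2r_j$, and (F1) gives
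\[
2^j-1\le\ell_L(2r_j+c).
\]
This bounds $j$, and hence $r_j$, independently of $w$ and $v$.

{\bf2.} Let $T$ be the Bass--Serre tree with base vertex $v_0$, and let $g=g_0t_{E_1}g_1\cdots t_{E_m}g_m$ be a reduced normal form along a closed edge path \cite{S}. Put $x_j=g_0t_{E_1}\cdots g_{j-1}$. The edges of $[v_0,gv_0]$ are the $x_j\tilde E_j$, where the lifts $\tilde E_j$ come from a fixed finite set. Let $w\in L$ represent $g$. Each $x_j\tilde E_j$ lies on some segment $[w(t)v_0,w(t+1)v_0]$. Edge stabilizers are finite, so this confines $w(t)^{-1}x_j$ to a fixed finite set. Thus $w$ passes uniformly near every $x_j$.

Now read the normal form as a path in $\hat\Gamma$, using one edge for each nontrivial factor from an infinite vertex group and a fixed $X$-word for every other factor. Its peripheral edges lie in distinct cosets, as these correspond to distinct vertices of $[v_0,gv_0]$. It is a uniform quasigeodesic, as the orbit map from $\hat\Gamma$ to $T$ is Lipschitz. Its vertices are uniformly near $\{1,x_1,\dots,x_m,g\}$. The claim follows from (O2)(a).
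\end{proof}

\begin{theorem}\label{main}
Every $H\in\cH$ is rational for every tame structure on $G$. The restriction maps
\[
\TA(G)\to\prod_{H\in\cH}\A(H),\qquad \SA(G)\to\prod_{H\in\cH}\SA(H)
\]
are injective, and their images are dense for the product of the discrete topologies. A tame class lies in $\SA(G)$ if and only if its restriction to each $H\in\cH$ lies in $\SA(H)$.
\end{theorem}

In this section we prove rationality and injectivity. Fix a tame structure $L$ and a deterministic automaton $\mathcal A$ for it without dead states. Let $\kappa$ bound the sizes of its letters.

\begin{lemma}\label{order}
There is $D$ with the following property. If $w$ is a prefix of an $L$-word and $g_0,\dots,g_n$ are the vertices of a geodesic from $1$ to $\ov w$, then there are times $t_0\le\dots\le t_n\le\len w$ with $d(w(t_j),g_j)\le D$.
\end{lemma}

\begin{proof}
By (F1) and tameness, $w$ is uniformly near $g_j$ at some time $s_j$. The prefix of length $s_j$ uniformly fellow travels an $L$-word for $g_j$, so it passes uniformly near $g_i$ for each $i<j$. By (F1), $s_i\le s_j+C$ for a uniform $C$. Take $t_j=\max_{i\le j}s_i$.
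\end{proof}

We fix this $D$.

\begin{lemma}\label{rat}
Every coset $Y$ is $L$-rational.
\end{lemma}

\begin{proof}
Take $g\in\pi_Y(1)$ and $w\in L$ with $\ov w\in Y$. Let $[s,t]$ be a maximal interval of times at which $w$ is more than $D$ from $Y$. By (F3) it suffices to bound $t-s$ independently of $w$. There is $y\in Y$ within $R=D+\kappa$ of $w(t)$. If $d(g,y)\le\eps(R)$, then (F1) bounds $t$ in terms of $g$. Otherwise, by Lemma \ref{entry}, some geodesic from $1$ to $y$ ends with an edge in $Y$ of size greater than $\eps(R)$. By (O2), a geodesic from $1$ to $w(t)$ has a vertex $y'\in Y$ within $\eps(R)$ of $y$. By Lemma \ref{order}, $w$ is within $D$ of $y'$ at some time $t'\le t$. Necessarily $t'<s$, and (F1) bounds $t-t'$.
\end{proof}

So every $H\in\cH$ is rational, by (F2). Let $\psi_i(g)\in\A(P_i)$ be the class that (F3) associates to $gP_i$ and $g$. Adapting a term from \cite{NS2}, we call any family of maps $\psi_i\colon G\to\A(P_i)$ with
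\[
\psi_i(gp)=p^{-1}\psi_i(g)p\qquad(p\in P_i)
\]
a \emph{deployment}. A deployment is the same thing as a point of $\prod_{H\in\cH}\A(H)$, its coordinate at $gP_ig^{-1}$ being $g\psi_i(g)g^{-1}$. The family just defined is the deployment of $L$.

The constants obtained so far depend on the coset. To make them uniform we record the states of $\mathcal A$ near each point, as is done in \cite{NS2,NS3}. The \emph{type} of $g\in G$ is
\[
\tau(g)=\{(x,q): |x|\le D,\ \text{some word with value $gx$ leads $\mathcal A$ from the start state to }q\}.
\]
There are finitely many types. For each class $c\in\A(P_i)$ fix $M_c\in c$ which bijects to $P_i$, and let $m_c(p)$ be its word for $p$.

\begin{lemma}\label{type}
{\bf1.} The elements of any given type form an $L$-rational set.

{\bf2.} Suppose that $\tau(g)=\tau(g')$, that $gh\in\cG_i$, and that $g$ lies on a geodesic from $1$ to $gh$. Then $\psi_i(gh)=\psi_i(g'h)$.

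{\bf3.} There is $k$ with the following property. If $g\in\cG_i$, $p\in P_i$, and a subpath $\beta$ of an $L$-path starts within $D$ of $g$ and ends within $D$ of $gp$, then $\beta\approx_k g\cdot m_{\psi_i(g)}(p)$.
\end{lemma}

\begin{proof}
{\bf1.} Let $U_q$ be the set of words leading to $q$, and let the word $z$ lead from $q$ to an accept state. Then $U_qz$ is a regular sublanguage of $L$. By (F2), the set $\ov{U_q}x^{-1}=\{g:(x,q)\in\tau(g)\}$ is rational. Now take Boolean combinations.

{\bf2.} For all but finitely many $p\in P_i$, the point $g$ lies on a geodesic from $1$ to $ghp$. An $L$-word for $ghp$ then has the form $uv$ with $\ov u=gx$ and $|x|\le D$. Choose $u'$ with value $g'x$ leading to the same state as $u$. Then $u'v$ is an $L$-word for $g'hp$. By (F1) the lengths of $u$ and $u'$ are bounded independently of $p$, and after these initial segments the paths $(gh)^{-1}\cdot uv$ and $(g'h)^{-1}\cdot u'v$ coincide. So the two classes given by (F3) are equal.

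{\bf3.} Choose one representative in $\cG_i$ of each type that occurs there, and let $g^*$ represent $\tau(g)$. Part 2 with $h=1$ gives $\psi_i(g)=\psi_i(g^*)$. Let $\beta$ have label $v$ and start at $gx$ in state $q$. There is a word $u$ with value $g^*x$ leading to $q$. Then $uv$ is a prefix of an $L$-word and ends within $D$ of $g^*p$. By (F1) and (F3) it fellow travels $g^*\cdot m_{\psi_i(g^*)}(p)$. Since there are finitely many $g^*$, both the constant and $\len u$ are uniformly bounded. Discard $u$ and translate by $g(g^*)^{-1}$.
\end{proof}

\begin{proof}[Proof of injectivity in Theorem \ref{main}]
Let $w\in L$, and let $b_1\cdots b_n$ be a geodesic word for $\ov w$, with vertices $g_0,\dots,g_n$. Cut $w$ at the times $t_j$ of Lemma \ref{order}. By (F1), the two end pieces and the pieces with $b_j\in X$ have bounded length. If $b_j$ is a letter of $P_i$, then $g_{j-1}\in\cG_i$, and the corresponding piece $k$-fellow travels $g_{j-1}\cdot m_{\psi_i(g_{j-1})}(b_j)$. So $w$ uniformly fellow travels a path that depends only on the geodesic and the deployment. Two tame structures with the same deployment are therefore equivalent.
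\end{proof}

\section{$\cP$-graphs}

We now determine which deployments occur. The following objects correspond to the $\mathcal Y$-graphs of \cite{NS2}, except that no equivariance is demanded of the labels.

\begin{definition}
A \emph{$\cP$-graph} $\cX$ is a deterministic automaton over $\cB$, with finitely many states and no dead states, which accepts exactly the geodesic words and has the following data and property.
\begin{itemize}
\item Whenever some letter of $P_i$ can be read at a state $s$, a label $c_i(s)\in\A(P_i)$ is given.
\item For each state $s'$, the letters of $P_i$ leading from $s$ to $s'$ form a $c_i(s)$-rational set.
\end{itemize}
We write $s(u)$ for the state reached by $u$. We say that $\cX$ \emph{computes} a deployment $\psi$ if $c_i(s(u))=\psi_i(\ov u)$ for all $i$ and all geodesic words $u$ with $\ov u\in\cG_i$.
\end{definition}

A $\cP$-graph yields a language as follows. For each of its finitely many labels $c\in\A(P_i)$, take $M_c\in c$ bijecting to $P_i$, over an alphabet $A_i$ with values in $P_i$. Take it synchronous if $c\in\SA(P_i)$. Let $A$ be the disjoint union of $X$, the $A_i$, and two letters $e,\#$ with value $1$. Put
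\[
N=\eps(2\eps(1)),
\]
and choose $\mu\ge1$ with $\len m_c(p)\le\mu$ for all labels $c$ and all $p$ of size at most $N$.

Let $b_1\cdots b_n$ be a geodesic word. To form the \emph{block} of $b_j$, start with $b_j$ itself if $b_j\in X$, and with $m_c(b_j)$, where $c=c_i(s(b_1\cdots b_{j-1}))$, if $b_j$ is a letter of $P_i$. If this word is shorter than $\mu$, pad it to length $\mu$ with $e$'s. Then append $\#$. The product of the $n$ blocks is the \emph{spelling} of the geodesic. A block determines its letter, and all letters of size at most $N$ have blocks of length $\mu+1$. By Lemma \ref{short} we therefore have:

\begin{itemize}
\item[$(*)$] If two $k$-similar subpaths of geodesics have all edges of size at most $N$, then the corresponding parts of the spellings synchronously fellow travel and have boundedly differing lengths, with bounds depending only on $k$.
\end{itemize}

The set $\Lambda_\cX$ of all spellings is regular. Indeed, it is accepted by $\cX$ once the letters between each pair of states are replaced by the regular language of their blocks. Each element of $G$ has finitely many spellings, all with the same number of blocks, so none is a proper prefix of another. Order $A$, and let $L_\cX$ consist of the lexicographically least spelling of each element.

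\begin{theorem}\label{graphs}
{\bf1.} For any $\cP$-graph $\cX$, the language $L_\cX$ is a tame structure on $G$. It is synchronous if all the labels are. If $\psi$ is its deployment, then for each coset $Y$ of $P_i$ there is a geodesic word $u$ with $\ov u\in\pi_Y(1)$ and $\psi_i(\ov u)=c_i(s(u))$.

{\bf2.} A deployment comes from a tame structure if and only if some $\cP$-graph computes it.
\end{theorem}

\begin{proof}
{\bf1.} We begin with the fellow traveller property. Let $w,w'\in L_\cX$ spell geodesics $\gamma,\gamma'$ from $1$ whose ends are at most $1$ apart. If they have no edges in a common coset, then all their edges have size at most $\eps(1)$, and $(*)$ applies. Otherwise let $Y$ be the last common coset; by Lemma \ref{entry}, common cosets occur at the same positions in both. Write $\gamma=upv$ and $\gamma'=u'p'v'$, where $p,p'$ are the edges in $Y$. The path made of $u'$, an edge in $Y$, and $v$ is also a geodesic to $\ov w$. So the spelling of $u'$ cannot precede that of $u$. By symmetry $u=u'$.

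Thus the blocks of $p$ and $p'$ come from the same $M_c$, and their values are at most $\eps(1)$ apart. They uniformly fellow travel; if $M_c$ is synchronous, they do so synchronously and their lengths differ boundedly. The edges of $v$ and $v'$ have size at most $\eps(1)$, so $(*)$ applies to them. Hence $w$ and $w'$ uniformly fellow travel, synchronously if all the labels are synchronous.

Next we prove regularity. Some care is needed, since two spellings of the same element need not fellow travel. We claim that there is $K$ such that $w\in\Lambda_\cX$ fails to be least if and only if we can write $w=xayz$ and find $xa'y'\in\Lambda_\cX$ with the following properties.
\begin{itemize}
\item[(i)] $a'<a$ are letters, and $xay$ and $xa'y'$ consist of the same number of complete blocks.
\item[(ii)] $ay\approx_K a'y'$.
\item[(iii)] Either $z$ is empty and $\ov{ay}=\ov{a'y'}$, or $z$ starts with the block of a letter of some $P_i$ and $\ov{a'y'}\in\ov{ay}P_i$.
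\end{itemize}
Suppose these hold. In the first case of (iii), $xa'y'$ is a smaller spelling of $\ov w$. In the second, the geodesic spelled by $xa'y'$ rejoins the one spelled by $w$ after one edge in the coset. This gives a geodesic to $\ov w$ whose spelling begins with $xa'$.

Conversely, let $w$ spell $\gamma$, and let a smaller word with the same value spell $\gamma'$. Suppose that these geodesics first differ at edge $j$. Take the least $l\ge j$ such that edge $l$ is the last one or the two edges numbered $l+1$ lie in a common coset. In both geodesics the edges $j+1,\dots,l$ have size at most $\eps(0)$, and the $l$-th vertices are at most $\eps(0)$ apart. The two edges numbered $j$ either have size at most $\eps(0)$, or lie in a common coset. In the latter case their blocks come from the same $M_c$ and end at most $\eps(0)$ apart. So the two blocks numbered $j$ uniformly fellow travel, and by (F1) they still do so after their common prefix is deleted. By $(*)$, the blocks $j+1,\dots,l$ uniformly fellow travel as well. Cutting both words after block $l$ gives (i)--(iii), and proves the claim.

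A nondeterministic finite automaton reading $w$ can test this condition. It guesses $xa'y'$, runs an automaton for $\Lambda_\cX$ on it, and stores the word difference in (ii) together with the difference between the numbers of completed blocks. The latter is bounded, because the number of blocks completed at a point $g$ of a spelling is within $1$ of $\hat d(1,g)$. So $L_\cX$ is regular.

It is tame by (O2)(a). Given $Y$, let $u$ be the geodesic word with least spelling among those with value in $\pi_Y(1)$. By Lemma \ref{entry}, for all but finitely many $p\in P_i$ the $L_\cX$-word for $\ov up$ is the spelling of $up$. Hence $\psi_i(\ov u)=c_i(s(u))$.

{\bf2.} If $\cX$ computes $\psi$, then by part 1 the deployment of $L_\cX$ agrees with $\psi$ at one point of each coset, and so equals $\psi$.

Now let $\psi$ be the deployment of a tame structure $L$. For geodesic words put $u\equiv u'$ if they reach the same state of $\cX_0$ and
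\[
\psi_i(\ov{uv})=\psi_i(\ov{u'v})\quad\text{whenever $uv$ is geodesic and }\ov{uv}\in\cG_i.
\]
The condition imposed here on $(v,i)$ depends only on the state of $\cX_0$ reached by $u$. So $\equiv$ is an equivalence relation compatible with appending letters. By Lemma \ref{type}.2, the class of $u$ is determined by that state and $\tau(\ov u)$. The classes are therefore the states of a finite deterministic automaton $\cX$ for the geodesic words. When $\ov u\in\cG_i$, give the class of $u$ the label $\psi_i(\ov u)$. For long $p\in P_i$, the class of $up$ depends only on $\tau(\ov up)$. So the letters of $P_i$ leading to a given state form, up to a finite set, a finite union of sets $\{p:\tau(\ov up)=\tau_0\}$. These are $\psi_i(\ov u)$-rational by Lemma \ref{type}.1 and (F3). Thus $\cX$ is a $\cP$-graph computing $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (completed)]
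Restrictions of a synchronous class are synchronous by (F3). Conversely, if all restrictions of a tame class $[L]$ are synchronous, so are the labels of the $\cP$-graph just constructed. Then $L_\cX$ is synchronous, and it is equivalent to $L$ by injectivity.

For density, let $\psi$ be any deployment and $Y_1,\dots,Y_m$ any cosets. Let $U$ be the finite set of prefixes of geodesic words with value in $\bigcup_j\pi_{Y_j}(1)$. Refine $\cX_0$ so that each word of $U$ leads to a state of its own, while every other geodesic word leads to its old state. The letters of $P_i$ between two states form a finite or cofinite set, so any choice of labels gives a $\cP$-graph $\cX$. Use the labels $\psi_i(\ov u)$ at $u\in U$ and $\psi_i(1)$ elsewhere. By Theorem \ref{graphs}.1, the deployment of $L_\cX$ agrees with $\psi$ on $Y_1,\dots,Y_m$. If $\psi$ has synchronous values, $L_\cX$ is synchronous.
\end{proof}

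\begin{corollary}\label{qg}
Suppose that every $P_i$ is virtually abelian, as is the case for a geometrically finite group relative to its maximal parabolic subgroups. Then $\TA(G)=\SA(G)$. In particular, every quasigeodesic structure on $G$, and more generally every structure with subexponential length function, is equivalent to a synchronous one.
\end{corollary}

\begin{proof}
By Theorem \ref{main} and Proposition \ref{tame}, we only need $\A(P)=\SA(P)$ for virtually abelian $P$. Structures on these groups are analysed in \cite{NS1}; we include an argument. Let $\mathbb Z^n$ be normal of finite index in $P$. The group $P$ acts properly and cocompactly on $\mathbb R^n$ by affine isometries, with $\mathbb Z^n$ acting by translations, for some norm that is integral on $\mathbb Z^n$.

Take a structure that bijects to $P$, and a deterministic automaton for it, without dead states, which remembers values modulo $\mathbb Z^n$. Two loops at a state have commuting values, so by uniqueness their labels commute and begin with the same letter. Hence every strongly connected component containing an edge is a single cycle. Its value $v\in\mathbb Z^n$ is nonzero. For a large integer $m$, insert letters with value $1$ so that each cycle has length $m\|v\|$. This does not change the class. Each accepted path is now synchronously close to a polygonal path in $\mathbb R^n$ with boundedly many sides, traversed at speed $1/m$. If two such polygonal paths fellow travel, cut both at their corners and at the points matched with corners. This gives boundedly many pairs of segments with nearby ends, so the paths fellow travel synchronously.
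\end{proof}

\section{Biautomatic structures}

\begin{theorem}\label{bi}
Restriction gives bijections
\[
\TA(G)\cap\BA(G)\to\prod_i\BA(P_i),\qquad \BSA(G)\to\prod_i\BSA(P_i).
\]
\end{theorem}

The difficulty in the synchronous case is that two spellings can gain on each other by a bounded amount in each of arbitrarily many cosets. We prevent this by keeping only locally shortest words. Selection by length is also used in \cite{R}, and the local test is the falsification by fellow travellers of \cite{NS3}. Splicing geodesics at a common coset is a standard device; compare \cite{HO}.

\begin{proof}
The maps are defined by Lemma \ref{rat} and (F3). If $L$ is tame and asynchronously biautomatic, then $\psi_i(g)=\psi_i(1)$ for all $g$. So both maps are injective by Theorem \ref{main}.

Given classes $c_i\in\BA(P_i)$, put the constant labels $c_i$ on $\cX_0$. Since $c_i$ is invariant under conjugation in $P_i$, the resulting $\cP$-graph $\cX$ computes a deployment, namely $\psi_i\equiv c_i$. If $c_i\in\BSA(P_i)$, choose $M_{c_i}$ biautomatic. A block now depends only on its letter.

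Let $\gamma,\gamma'$ be $1$-similar geodesics. Consider the cosets in which at least one of them has an edge of size greater than $N$. By (O2), both have an edge in each of these, and the two edges are $\eps(1)$-similar. We claim that these cosets occur in the same order along $\gamma$ and $\gamma'$. By Lemma \ref{entry}, the positions of a coset in the two geodesics differ by at most $1$. So two cosets that occur in opposite orders are consecutive in both. In each geodesic the two edges then form a subpath with ends at most $2\eps(1)$ apart. Comparison with a constant path shows that all four edges have size at most $\eps(2\eps(1))=N$, a contradiction. Thus
\[
\gamma=\alpha_0y_1\alpha_1\cdots y_r\alpha_r,\qquad \gamma'=\alpha_0'y_1'\alpha_1'\cdots y_r'\alpha_r',
\]
where $y_l,y_l'$ are $\eps(1)$-similar edges in a coset $Y_l$, and $\alpha_l,\alpha_l'$ are $\eps(1)$-similar geodesics with all edges of size at most $N$.

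The spellings of $\alpha_l$ and $\alpha_l'$ uniformly fellow travel by $(*)$. So do the blocks of $y_l$ and $y_l'$, since $M_{c_i}$ is asynchronously biautomatic. Hence $\Lambda_\cX$ is an asynchronously biautomatic structure. It contains $L_\cX$, so it is tame and restricts to the $c_i$. The first map is therefore onto.

Now suppose that each $M_{c_i}$ is biautomatic. Say that two paths are \emph{$C$-matched} if they synchronously $C$-fellow travel and their lengths differ by at most $C$. By $(*)$ and (F1) there is a uniform $C$ such that the spellings of $\alpha_l$ and $\alpha_l'$ are $C$-matched, and so are the blocks of any two $\eps(1)$-similar edges in a common coset. Let $\kappa$ bound the sizes of the letters of $A$, and put $K=C+6\kappa C$. Then:
\begin{itemize}
\item[$(**)$] If two paths are cut into $C$-matched pieces, and corresponding pieces finish at times differing by at most $5C$, then the paths synchronously $K$-fellow travel.
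\end{itemize}
Let $L$ be the set of $w\in\Lambda_\cX$ such that no shorter word of $\Lambda_\cX$ with the same value synchronously $K$-fellow travels $w$. This language is regular. It contains the shortest spellings of each element, so it is a structure equivalent to $\Lambda_\cX$. We show that it is biautomatic.

Suppose that the spellings $w,w'$ of $\gamma,\gamma'$ lie in $L$. If $r=0$ there is nothing to prove. Let $\Delta_l$ be the time at which $w$ finishes $y_l$ minus the time at which $w'$ finishes $y_l'$. Then $|\Delta_1|\le2C$. We claim that $|\Delta_l-\Delta_1|\le2C$ for all $l$. If not, let $b$ be the first index where this fails. By symmetry we may assume $\Delta_b-\Delta_1>2C$. Form the path
\[
\gamma''=\alpha_0\,y_1''\,\alpha_1'y_2'\cdots\alpha_{b-1}'\,y_b''\,\alpha_b\cdots y_r\alpha_r,
\]
where $y_1''$ and $y_b''$ are connecting edges in $Y_1$ and $Y_b$. The parts of $\gamma$ and $\gamma'$ strictly between their edges in $Y_1$ and $Y_b$ both have length $\hat d(Y_1,Y_b)$, since otherwise these geodesics could be shortened. So $\gamma''$ is no longer than $\gamma$. It is thus a geodesic, and in particular both connecting edges are nontrivial. Let $w''$ be its spelling.

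The edge $y_1''$ is $\eps(1)$-similar to $y_1$, and $y_b''$ is $\eps(1)$-similar to both $y_b$ and $y_b'$. Therefore
\[
\len w-\len w''\ge(\Delta_b-\Delta_1)-2C>0.
\]
Moreover, corresponding pieces of $w$ and $w''$ are $C$-matched. By the choice of $b$, their finishing times differ by at most $3C$ at $y_l$ for $l<b$, and hence by at most $5C$ throughout. By $(**)$ this contradicts $w\in L$, and the claim follows.

So $|\Delta_l|\le4C$ for all $l$, and $(**)$ shows that $w$ and $w'$ synchronously $K$-fellow travel.
\end{proof}

We can now allow infinite edge groups. The case of finite edge groups corresponds to taking $\cP_V=\{G_V\}$ for each infinite vertex group.

\begin{corollary}\label{gog}
Let $G$ be the fundamental group of a finite graph of finitely generated groups. Suppose that each vertex group $G_V$ is hyperbolic relative to a finite family $\cP_V$ of infinite subgroups, and that the infinite groups of the oriented edges at $V$ are distinct members of $\cP_V$. Then restriction is a bijection from $\BSA(G)$ to the set of tuples in $\prod_V\BSA(G_V)$ whose two restrictions to each edge group agree.
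\end{corollary}

\begin{proof}
If two distinct finitely generated peripheral subgroups are identified by an amalgamation or an HNN extension, the resulting group is hyperbolic relative to the old family with one of the two omitted. This is a theorem of Dahmani; see \cite[Corollaries 1.4 and 1.5]{O2}. Apply it one edge at a time, temporarily counting finite edge groups as peripheral. We find that $G$ is hyperbolic relative to the family $\cP$ obtained from $\bigsqcup_V\cP_V$ by omitting one copy of each infinite edge group.

Let $L$ be a biautomatic structure on $G$. The edge groups are rational, by Theorem \ref{main} or by finiteness. An $L$-path ending in $G_V$ projects to a loop at the corresponding vertex of the Bass--Serre tree. Each excursion from this vertex leaves and returns by a single edge. So the corresponding subpath has both ends uniformly near some $gF$, where $g\in G_V$ and $F$ is an incident edge group. By (F1) and biautomaticity it uniformly fellow travels a translated $L$-path with ends in $gF$, and so stays uniformly near $gF$. Hence $G_V$ is rational.

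By Theorem \ref{bi}, applied to $G$ and to each $G_V$, further restriction identifies both $\BSA(G)$ and the set of compatible tuples with $\prod_{P\in\cP}\BSA(P)$.
\end{proof}

\section{Fibred groups}

A hyperbolic group is hyperbolic relative to the empty family. Its only tame class is then the class of the geodesic language. The next theorem shows that Theorem \ref{bi} is false without tameness.

\begin{theorem}\label{wild}
Let $G=N\rtimes\langle t\rangle$, where $t$ has infinite order and both $N$ and $G$ are infinite hyperbolic groups. Then $G$ has an asynchronously biautomatic structure for which $N$ is rational. This structure is not equivalent to any synchronous one. If $G$ is the fundamental group of a closed fibred hyperbolic $3$-manifold with first Betti number at least $2$, then $\BA(G)$ is infinite.
\end{theorem}

Let $X$ consist of $t^{\pm1}$ and a finite symmetric generating set of $N$. Geodesics are now taken in the Cayley graph for $X$, whose triangles are $\delta$-thin for some integer $\delta\ge1$. A \emph{chord} of a path is a geodesic joining its ends. The \emph{height} is the homomorphism $h\colon G\to\mathbb Z$ with kernel $N$ and $h(t)=1$.

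The idea is to follow a geodesic from $x$ to $y$, but to change height only when the geodesic gets closer to the height of $y$ than it has been before. Between such moments we travel inside a coset of $N$.

\begin{definition}
A \emph{hook} of \emph{rise} $|k|$ is a path labelled $t^ku$, where $u$ is a geodesic word of the group $N$. Any two points are joined by a hook, and subpaths of hooks are hooks.
\end{definition}

\begin{lemma}\label{hook}
For each $r$ there is $R$ such that the following hold for hooks of rise at most $r$.

{\bf1.} A hook with ends at most $r$ apart has length at most $R$.

{\bf2.} Two $r$-similar hooks $R$-fellow travel.

{\bf3.} If $z$ is within $r$ of a chord of a hook $\eta$, and $|h(z)-h(\eta(0))|\le r$, then $z$ is within $R$ of $\eta$.

{\bf4.} Let $z_0,\dots,z_m$, with $m\le r$, lie in order on a geodesic and have heights within $r$ of each other. Then a concatenation of hooks joining consecutive points $R$-fellow travels any hook from $z_0$ to $z_m$.
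\end{lemma}

\begin{proof}
Part 1 holds because balls are finite. For parts 2 and 3, translate so that one hook starts at $1$. The map $g\mapsto gt^{-h(g)}$ moves all the points concerned a bounded distance, and takes the hooks to uniform quasigeodesics of $N$. Points of $N$ that are close in $G$ are close in $N$, so part 2 follows from hyperbolicity of $N$.

For part 3 we use Mitra's theorem \cite{M}: the inclusion of a hyperbolic normal subgroup in a hyperbolic group extends continuously to the Gromov compactifications. If a sequence of $N$-geodesics leaves every ball, then along a subsequence their two ends converge to one point of $\partial N$. They then converge to one point of $\partial G$, so the chords leave every ball. Hence an $N$-geodesic with a chord passing near a point of $N$ must itself pass near that point. Part 3 follows, using stability of quasigeodesics in $N$ and $G$.

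In part 4, the hook from $z_0$ to $z_m$ passes near $z_1$ by part 3. Cut it there, apply part 2 to both pieces, and use induction on $m$.
\end{proof}

Let $\gamma$ be a geodesic from $x$ to $y$, and put $f(z)=|h(z)-h(y)|$. A vertex $z$ of $\gamma$ is an \emph{$r$-record} if $f(z)\le f(z')+r$ for all earlier vertices $z'$. An \emph{$r$-chain} is a sequence $x=z_0,\dots,z_m=y$ of $r$-records, in weakly increasing order along $\gamma$, in which consecutive heights differ by at most $r$ and no height occurs more than $r$ times. A \emph{staircase} over the chain is a concatenation of hooks joining consecutive points.

\begin{lemma}\label{stair}
Staircases over $r$-chains on $1$-similar geodesics fellow travel, with a constant depending only on $r$.
\end{lemma}

\begin{proof}
The two geodesics synchronously fellow travel, and the two functions $f$ differ boundedly at corresponding points. Move the second chain to the corresponding points of the first geodesic $\gamma$, sending ends to ends. This gives a chain with a larger but controlled $r$. By Lemma \ref{hook}.2 the old and new staircases uniformly fellow travel. So we may assume that both chains lie on $\gamma$, and we merge them into one ordered sequence.

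Let a point $z$ of one chain lie between consecutive points $z_i,z_{i+1}$ of the other. Then $f(z)\le f(z_i)+r$ and $f(z_i)\le f(z_{i+1})+r\le f(z)+2r$. If $h(z)$ and $h(z_i)$ are on the same side of $h(y)$, they differ by at most $2r$. If not, $\gamma$ reaches height $h(y)$ before $z$, so $f(z)\le r$ and $f(z_i)\le3r$. In either case $|h(z)-h(z_i)|\le4r$, and so there are at most $r(8r+1)$ such points $z$. By Lemma \ref{hook}.4, each of the two staircases uniformly fellow travels a concatenation of hooks along the merged sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wild}]
We need a regular language of approximate staircases. Choose an integer $M\ge1$ such that every broken geodesic with segments of length at least $M$, and with Gromov products at most $4\delta$ at the corners, is a uniform quasigeodesic. This is possible because local quasigeodesics in a hyperbolic space are quasigeodesics. Let $R_0$ be given by Lemma \ref{hook} for $r=2M+4\delta+1$. By parts 1 and 3 of that lemma there is an integer $R_1\ge1$ with the following property: if $v$ is a vertex of a hook of rise less than $2M$, and a subpath stays at least $R_1$ steps from $v$ along the hook, then its chords miss the ball of radius $R_0+4\delta$ about $v$.

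The \emph{window} of a path $\rho$ at a vertex $v$ is the part of $\rho$ within $R_1$ steps of $v$. Suppose that $\rho$ is a hook, or two hooks meeting at $v$, with rises less than $2M$. Let $d(z,v)\le R_0$. Apply thinness to the quadrilateral formed by chords of $\rho$, of the window, and of the remaining parts of $\rho$ (if any). The latter chords miss the $4\delta$-ball about $z$, so we obtain:
\begin{itemize}
\item[$(\dagger)$] If $z$ lies on a chord of $\rho$, it is within $2\delta$ of every chord of the window. If $z$ is within $2\delta$ of a chord of the window, it is within $4\delta$ of every chord of $\rho$.
\end{itemize}

Consider the words
\[
t^{\sigma M}u_1\cdots t^{\sigma M}u_{m-1}\,t^{\sigma k}u_m,\qquad \sigma=\pm1,\quad m\ge2,\quad M\le k<2M,
\]
where each $u_i$ is a geodesic word of $N$. Such a word is a concatenation of hooks $\eta_1,\dots,\eta_m$, with $\eta_i$ running from $z_{i-1}$ to $z_i$. Let $L$ consist of the labels of all hooks of rise less than $2M$, together with those words above that satisfy the following for $1\le i<m$.
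\begin{itemize}
\item[(a)] The point $z_i$ is within $2\delta$ of a chord of the window of $\eta_i\eta_{i+1}$ at $z_i$.
\item[(b)] For no vertex $v$ of $\eta_i$ is there a point $z$ of height $h(z_i)+\sigma(4\delta+1)$ which is within $R_0$ of $v$ and within $2\delta$ of a chord of the window of $\eta_i$ at $v$.
\end{itemize}
If we mark the ends of the hooks and the letters of the last hook, these conditions forbid finitely many subwords. So $L$ is regular.

We check that $L$ maps onto $G$. If $|h(g)|<2M$, one hook suffices. Otherwise let $\sigma$ be the sign of $h(g)$, let $m=\lfloor|h(g)|/M\rfloor$, and let $\gamma$ be a geodesic from $1$ to $g$. For $i<m$ let $z_i$ be the first vertex of $\gamma$ of height $\sigma iM$, and let $z_m=g$. Join these points by hooks. Condition (a) holds by $(\dagger)$. A point violating (b) would, by $(\dagger)$, be within $4\delta$ of the part of $\gamma$ from $z_{i-1}$ to $z_i$. This is impossible, since $\sigma h\le\sigma h(z_i)$ on that part.

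Conversely, let $w\in L$ with $m\ge2$, and let $\gamma$ be a chord of $w$. By (a) and $(\dagger)$, each interior $z_i$ is within $4\delta$ of a geodesic from $z_{i-1}$ to $z_{i+1}$. Also $d(z_{i-1},z_i)\ge M$. So a broken geodesic $\beta$ through $z_0,\dots,z_m$ is a uniform quasigeodesic, and uniformly fellow travels $\gamma$. For $i<m$, no chord of $\eta_i$ contains a point $z$ of height $h(z_i)+\sigma(4\delta+1)$. Indeed, such a point would be within $R_0$ of a vertex of $\eta_i$ by Lemma \ref{hook}.3, and then $(\dagger)$ would contradict (b). It follows that $f\ge f(z_i)-4\delta$ on the part of $\beta$ before $z_i$. This holds for $i=m$ too, as $f(z_m)=0$.

The vertices of $\gamma$ matched with the $z_i$ therefore form an $r$-chain, with $r$ independent of $w$. By Lemma \ref{hook}.2, $w$ uniformly fellow travels a staircase over this chain. A single hook of rise less than $2M$ is itself a staircase over the chain formed by its ends. Only finitely many words of $L$ have a given value, since their points $z_i$ lie near $\gamma$. By Lemma \ref{stair}, $L$ is an asynchronously biautomatic structure.

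The words of $L$ with value in $N$ are the geodesic words of $N$, so $N$ is $L$-rational. Every synchronous structure on $G$ is equivalent to the geodesic language, and subgroups that are rational for that language are quasiconvex. An infinite normal subgroup of infinite index in a hyperbolic group is not quasiconvex. Hence $[L]\notin\SA(G)$.

Finally, a closed fibred $3$-manifold with first Betti number at least $2$ has fibrations with infinitely many different fibre subgroups, obtained by perturbing a nonsingular closed $1$-form \cite{T}. The intersection of two of them is a nontrivial normal subgroup of infinite index in a hyperbolic surface group, so it is not finitely generated. By (F2) and (F3), no two of them are rational for the same class. The classes constructed from them are therefore distinct.
\end{proof}

\end{document}
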